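\documentclass[11pt]{article}
\usepackage{geometry,enumerate,amsthm,amsmath,amssymb}

\title{Fuchs' problem for 2-groups of exponent 4 and class 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Ques}[equation]{Question}

\begin{document}
\maketitle

\begin{abstract}
Fuchs' problem asks which groups are unit groups of rings. Swartz and Werner showed that a finite group of exponent $4$ is a unit group in characteristic $2$ if it has class at most $2$, or has class $3$ and a good generating sequence. We replace their hypothesis by a weaker one. It holds for almost all groups of exponent $4$ and class $3$, whereas theirs holds for almost none. Among such groups of order $2^n$, the proportion that are not realizable in characteristic $2$ is $2^{-2n^2/9+O(n)}$. In class $4$ the situation reverses, and almost no group of exponent $4$ is realizable in characteristic $2$. Finally, we prove that deciding realizability in characteristic $2$ is NP-complete for groups of exponent $4$ and class $3$.
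\end{abstract}

\section{Introduction}

This paper concerns the finite groups of exponent $4$ that are unit groups of rings. Rings are associative with identity; algebras are associative but need not have an identity. A group is \emph{realizable} if it is isomorphic to the unit group $R^\times$ of a ring $R$. The problem of describing such groups goes back to Fuchs \cite[Problem 72]{Fuchs}.

It has been solved for groups of odd order by Ditor \cite{Ditor}, for finite simple groups by Davis and Occhipinti \cite{DO}, and for several families of $p$-groups by Chebolu and Lockridge \cite{CL}. For $2$-groups it is close to the study of circle groups of nilpotent rings, in which groups of class $2$ were treated by Kruse \cite{Kruse}, Ault and Watters \cite{AW}, and, in exponent $4$, Bovdi \cite{Bovdi}.

Our starting point is a theorem of Swartz and Werner \cite[Theorem 1.2]{SW}: a finite group of exponent $4$ is realizable in characteristic $2$ if it has class at most $2$, or has class $3$ and a \emph{good generating sequence}. This is a sequence $X=(x_1,\dots,x_n)$ such that each element is uniquely $x_1^{\ep_1}\cdots x_n^{\ep_n}$ with $\ep_i\in\{0,1\}$, each $[x_j,x_i]$ with $i<j$ lies in $X\cup\{1\}$, and some further conditions on the ordering hold. They found by computer a group of exponent $4$ and class $4$ that is not realizable in characteristic $2$, and asked where the boundary lies.

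Recently Su and Xia \cite{SX} and Li and Qiao \cite{LQ} proved that almost all finite groups are $2$-groups with central elementary abelian Frattini subgroup. The class $2$ case therefore shows that almost all finite groups are realizable. This says nothing about the groups of class $3$ or more, which have density zero and are our subject.

Our main result needs the following definition. We write $G^2$ for the subgroup generated by the squares in $G$.

\begin{Def}\label{def}
Let $G\ge A\ge Z$ be finite $2$-groups with $A$ elementary abelian, $G^2\le A$ and $[A,G]\le Z\le Z(G)$. View $V=G/A$, $S=A/Z$ and $Z$ as vector spaces over $\F_2$. Squaring induces a quadratic map $Q\colon V\to S$, and commutation induces a bilinear map $S\times V\to Z$. A \emph{graded multiplication} on $G$ consists of such $A$ and $Z$, together with bilinear products $V\times V\to S$, $V\times S\to Z$ and $S\times V\to Z$ satisfying
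\[
vv=Q(v),\qquad \sigma v+v\sigma=[\sigma,v],\qquad (uv)w=u(vw)\qquad(u,v,w\in V,\ \sigma\in S).
\]
\end{Def}

For a finite $2$-group $G$ with Frattini subgroup $\Phi(G)$, put
\[
\Omega(G)=\{z\in\Phi(G)\cap Z(G):z^2=1\},\qquad s(G)=\log_2|\Phi(G):\Omega(G)|.
\]
Thus $s(G)=0$ exactly when $G$ has exponent dividing $4$ and class at most $2$.

\begin{Thm}\label{main}
Let $G$ be a finite $2$-group.
\begin{enumerate}[(1)]
\item $G$ has a graded multiplication if and only if $G\cong1+J$ for an $\F_2$-algebra $J$ with $J^4=0$. In that case $G$ is realizable in characteristic $2$.
\item If $G$ has exponent $4$ and $s(G)\le2$, then $G$ has a graded multiplication. So does every group covered by \cite[Theorem 1.2]{SW}.
\end{enumerate}
\end{Thm}

There are $2^{2n^3/27+O(n^2)}$ groups of order $2^n$, exponent $4$ and class $3$, and only $2^{O(n^2\log n)}$ of them have a good generating sequence (Proposition \ref{few}). Theorem \ref{main} applies to almost all of them, and the proportion that it misses is as small as possible up to a factor $2^{O(n)}$.

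\begin{Thm}\label{density}
Count groups of order $2^n$ up to isomorphism, and let $n\to\infty$.
\begin{enumerate}[(1)]
\item Among the groups of exponent $4$ and class $3$, the proportion that are not realizable in characteristic $2$ is $2^{-2n^2/9+O(n)}$. So is the proportion that are not the unit group of any finite ring.
\item Among the groups of exponent $4$ and class $4$, the proportion that are realizable in characteristic $2$ is at most $2^{-2n^2/9+O(n)}$. The same holds with ``class at least $4$''.
\item Among all groups of order $2^n$, the proportion that are not realizable in characteristic $2$ is $2^{-2n^2/9+O(n)}$.
\end{enumerate}
\end{Thm}

For (3), the results of \cite{SX} and \cite{SW} give the upper bound $2^{-n^2/300}$. The negative assertions in (1) and (2) rest on the next theorem, which also shows that the bound $s(G)\le2$ in Theorem \ref{main} is sharp.

\begin{Thm}\label{obstruct}
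\begin{enumerate}[(1)]
\item There is a group $K$ of order $2^{10}$, exponent $4$ and class $3$, with $s(K)=3$, such that for no finite $2$-group $H$ is $K\times H$ the unit group of a finite ring.
\item No finite group $G$ of exponent $4$ and class at least $4$ with $s(G)\le3$ is realizable in characteristic $2$.
\end{enumerate}
\end{Thm}

Part (1) answers the first half of \cite[Question 6.8]{SW} and, for finite rings, \cite[Question 6.11]{SW}. Part (2) includes the example of order $64$ in \cite[Section 4]{SW}, and its proof needs no computer.

One would like a usable description of all the exceptions in class $3$. Unless $\mathrm{P}=\mathrm{NP}$, there is none that can be tested in polynomial time from a presentation.

\begin{Thm}\label{np}
It is NP-complete to decide whether a group of exponent $4$ and class $3$, given by a consistent power-commutator presentation, is realizable in characteristic $2$.
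\end{Thm}

Section \ref{prelim} fixes notation and describes the groups with small $s(G)$. Theorems \ref{main} and \ref{obstruct} are proved in Sections \ref{pos} and \ref{neg}. Section \ref{count} contains the enumeration behind Theorem \ref{density}, and Section \ref{hard} proves Theorem \ref{np}. Section \ref{open} gives an example and two questions.

\section{Preliminaries}\label{prelim}

We use $[a,b]=a^{-1}b^{-1}ab$ and $[a,b,c]=[[a,b],c]$ for group commutators, and $\{x,y\}=xy+yx$ for ring commutators in characteristic $2$. We abbreviate $\Phi(G)=G^2$ to $\Phi$ and $\Omega(G)$ to $\Omega$. In Definition \ref{def}, the polarization $Q(u+v)+Q(u)+Q(v)$ is the commutator of $u$ and $v$ modulo $Z$.

\begin{Lem}[{\cite[Lemma 2.5, Theorem 2.6]{SW}}]\label{local}
Let the finite $2$-group $G$ be the unit group of a ring whose characteristic is a power of $2$. The subring generated by $G$ is a finite local ring whose maximal ideal $J$ is nilpotent and satisfies $G=1+J$.
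\end{Lem}

We always pass to this subring, so that central elements of $G$ are central in the ring. In particular, $G$ is realizable in characteristic $2$ if and only if $G\cong1+J$ for a finite nilpotent $\F_2$-algebra $J$. Since $J$ is nilpotent, an ideal $I$ with $I=JI+IJ$ is zero. Hence
\begin{equation}\label{nak}
z-1\notin(z-1)J\qquad\text{for }1\ne z\in Z(G).
\end{equation}

\begin{Lem}\label{cent}
If $G=R^\times$ and $E\subseteq G$, then $C_G(E)$ is the unit group of a subring of $R$.
\end{Lem}
\begin{proof}
Take the subring of elements that commute with $E$.
\end{proof}

On a two-dimensional $\F_2$-space, let $\langle\ ,\ \rangle$ denote the nonzero alternating form.

\begin{Lem}\label{small}
Let $G$ have exponent $4$ and $1\le s(G)\le2$. Then $s(G)=2$, the group $\Phi$ is elementary abelian, and $[\Phi,G]\le\Omega$. With $V=G/\Phi$ and $S=\Phi/\Omega$, there are a linear surjection $\ell\colon V\to S$, a nonzero linear form $\kappa$ on $V$, and $1\ne z\in\Omega$ such that
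\[
Q(v)=\kappa(v)\ell(v),\qquad[\sigma,v]=z^{\langle\sigma,\ell(v)\rangle}\qquad(v\in V,\ \sigma\in S).
\]
\end{Lem}
\begin{proof}
Suppose first that $s(G/\Omega)=0$, which is automatic if $s(G)=1$. Then $[\Phi,G]\le\Omega$, so squares centralize $\Phi$. Squares have order at most $2$ and generate $\Phi$, so $\Phi$ is elementary abelian.

The coordinates $q_i$ of $Q$ are linearly independent quadratic forms, because $Q(V)$ spans $S$. For a linear form $f$ on $\Omega$, write $f([\sigma,v])=\sum_i\sigma_i\alpha_i(v)$ with linear forms $\alpha_i$. As $\Phi\ne\Omega$, there is an $f$ for which the $\alpha_i$ are not all zero. The identity $[g^2,h]=[g,h,g]$ gives
\[
\sum_iq_i(u)\alpha_i(v)=\sum_ib_i(u,v)\alpha_i(u),
\]
where $b_i$ is the polarization of $q_i$. This says that the partial derivatives of the cubic polynomial $\sum q_i\alpha_i$ vanish on $V$. Being quadratic forms, they vanish as polynomials, and Euler's identity gives $\sum q_i\alpha_i=0$.

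This is impossible if $s(G)=1$. If $s(G)=2$, then $s(G/\Omega)\le1$, hence $s(G/\Omega)=0$, and the argument above applies. Now $q_1\alpha_1=q_2\alpha_2$. Unless both $\alpha_i$ vanish, they are distinct and nonzero, so $q_1=\kappa\alpha_2$ and $q_2=\kappa\alpha_1$ with $\kappa=\gcd(q_1,q_2)$. Thus the nonzero pair $\ell=(\alpha_2,\alpha_1)$ does not depend on $f$. It follows that $[\Phi,G]$ has order $2$, and we take $z$ to be its generator.
\end{proof}

\section{Realizable groups of class 3}\label{pos}

The ring is obtained by correcting a graded multiplication with a bilinear term. When $S=0$, this is the familiar construction for class $2$; compare \cite{AW,Bovdi,Kruse}.

\begin{proof}[Proof of Theorem \ref{main}]
(1) If $G=1+J$ and $J^4=0$, take $A=1+J^2$, $Z=1+J^3$ and the products of the graded algebra $J/J^2\oplus J^2/J^3\oplus J^3$.

Conversely, let a graded multiplication be given. Choose a complement to $Z$ in $A$, so that $A=S\oplus Z$. Make $J=V\oplus S\oplus Z$ an algebra by declaring all unspecified products to be zero. For a bilinear map $\beta\colon V\times V\to Z$, let $J_\beta$ be obtained by adding $\beta$ to the product on $V\times V$. Since $Z$ annihilates $J$, the algebra $J_\beta$ is associative and $J_\beta^4=0$.

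Let $g_1,\dots,g_d\in G$ lift a basis $v_1,\dots,v_d$ of $V$. The map $a\mapsto1+a$ embeds $A$ in $1+J_\beta$. Conjugation by $1+v_i$ acts on this copy of $A$ by $a\mapsto a+av_i+v_ia$, which is the action of $g_i$. Put $c_{ij}=v_iv_j+v_jv_i\in S$. In $1+J_\beta$ we have
\begin{align*}
(1+v_i)^2&=1+Q(v_i)+\beta(v_i,v_i),\\
[1+v_i,1+v_j]&=1+c_{ij}+(v_i+v_j)c_{ij}+\beta(v_i,v_j)+\beta(v_j,v_i).
\end{align*}
Modulo $Z$, these correspond to $g_i^2$ and $[g_i,g_j]$. We can therefore choose $\beta$ so that they correspond exactly, for all $i$ and all $i<j$ respectively. These squares and commutators, together with $A$ and the action on it, give a presentation of $G$. So $G$ maps onto $1+J_\beta$, and the two groups have the same order.

(2) If $s(G)=0$, take $A=Z=\Phi$ and zero products. If $1\le s(G)\le2$, take $A=\Phi$ and $Z=\Omega$, and apply Lemma \ref{small}. In coordinates on $S$, with $\ell=(\ell_1,\ell_2)$, define
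\[
uv=\bigl(\ell_1(u)\kappa(v),\ \kappa(u)\ell_2(v)\bigr),\qquad
\sigma v=\sigma_1\ell_2(v)z,\qquad v\sigma=\ell_1(v)\sigma_2z.
\]
The first two axioms follow from the lemma, and $(uv)w=\ell_1(u)\kappa(v)\ell_2(w)z=u(vw)$.

Finally, let $G$ have exponent $4$, class $3$ and a good generating sequence $(x_i)$. The ring $\F_2\oplus J$ constructed in \cite[Section 3]{SW} is a quotient of $\F_2[G]$ in which $1+x_i+x_j+x_ix_j=0$ for $i<j$. So the elements $a_i=x_i+1$ generate $J$, and satisfy $a_i^4=0$ and $a_ia_j=0$ for $i<j$. In a nonzero product of four of them, the indices must be weakly decreasing and not all equal. Such a product contains a factor $a_pa_q=\{a_p,a_q\}$ with $p>q$. Adjoin the remaining letters one at a time. At each step the product in the opposite order is zero, so the whole word is a ring commutator of weight $4$. By Du's theorem \cite{Du}, the Lie nilpotency class of a nilpotent ring $J$ equals the class of $1+J$. Hence $J^4=0$, and (1) applies.
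\end{proof}

The following partial converse makes no assumption on $J^4$. We use it in Section \ref{hard}.

\begin{Lem}\label{converse}
Let $G=1+J$ for a finite nilpotent $\F_2$-algebra $J$. Suppose that $\Phi$ is elementary abelian, $C_G(\Phi)=\Phi$ and $[\Phi,G]\le Z(G)$. If the center $\fz$ of $J$ annihilates $J$, then $G$ has a graded multiplication with $A=\Phi$ and $Z=Z(G)$.
\end{Lem}
\begin{proof}
We have $Z(G)=1+\fz$. For $\phi\in\Phi$ and $g\in G$,
\[
\{\phi,g\}=g\phi([\phi,g]+1)=[\phi,g]+1\in\fz.
\]
Hence $J^2$ commutes with $\Phi$, so $1+J^2\le\Phi$. The reverse inclusion always holds. Now $\{J^2,J\}\subseteq\fz$, so $J^2J^2\subseteq\fz$. Thus $g\mapsto g+1$ identifies the groups $V$, $S$, $Z$ with $J/J^2$, $J^2/\fz$, $\fz$. Identify $V$ with a complement of $J^2$ in $J$, and choose a linear projection $\pi\colon J\to\fz$. The products $uv+\fz$, $\pi(v\sigma)$ and $\pi(\sigma v)$ satisfy Definition \ref{def}.
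\end{proof}

\begin{Prop}\label{few}
At most $2^{O(n^2\log n)}$ groups of order $2^n$, exponent $4$ and class $3$ have a good generating sequence.
\end{Prop}
\begin{proof}
Let $X$ be such a sequence and $Y\subseteq X$ a minimal generating set. By Theorem \ref{main}, $\Phi$ is elementary abelian. It is spanned by $X\cap\Phi$ and the squares of the elements of $Y$. Record the subsets $Y$ and $X\cap\Phi$, the coordinates of these spanning elements in a basis of $\Phi$, and the commutator table of $X$. There are $2^{O(n^2)}(n+1)^{n^2}$ possibilities. Since $[y^2,y']=[y,y',y]$, these data determine the action of $Y$ on $\Phi$, and hence a presentation of $G$.
\end{proof}

\section{Not all groups with $s(G)=3$ are realizable}\label{neg}

Let $E=\langle e_1,e_2,e_3\rangle\cong C_2^3$, let $I$ be the additive group of the augmentation ideal of $\F_2[E]$, and put $K=I\rtimes E$. In the next proof, $\{i,j,k\}=\{1,2,3\}$. The group $I$ has the basis
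\[
f_i=e_i+1,\qquad u_k=(e_i+1)(e_j+1),\qquad z=(e_1+1)(e_2+1)(e_3+1).
\]
From now on we write $K$ multiplicatively. The nontrivial commutators of its ten generators are $[e_i,f_j]=u_k$ and $[e_k,u_k]=z$. So $K$ has exponent $4$ and class $3$, with $Z(K)=\langle z\rangle$, $C_K(E)=E\langle z\rangle$ and $\Phi(K)=\langle u_1,u_2,u_3,z\rangle$. In particular, $s(K)=3$.

\begin{proof}[Proof of Theorem \ref{obstruct}(1)]
Suppose that $G=K\times H=R^\times$ with $R$ finite. The part of $R$ of odd order has a $2$-group of units, so it is a product of fields and contributes an abelian direct factor. As $K$ is nonabelian and indecomposable, the Krull--Schmidt theorem lets us discard this part after changing $H$. So we may apply Lemma \ref{local}.

In $R$, put $t_i=e_i-1$ and $\sigma_i=u_i-1$. The unit $g=1+t_it_j$ centralizes $E$ and $H$, so $g\in E\,Z(G)$. For each $l$ we have $[g,u_l]\in\{1,z\}$ and $g^{u_l}-g\in(z-1)J$. By \eqref{nak}, $g$ commutes with every $u_l$. Hence $g\in Z(G)$, and $t_it_j$ is central.

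We have $t_i^{f_j}=t_i+e_i\sigma_k$ and $t_j^{f_j}=t_j$. Conjugating $t_it_j$ by $f_j$ therefore gives
\[
\sigma_kt_j=t_j\sigma_k=0\qquad\text{whenever }j\ne k.
\]
It follows that $t_i^{f_j}=t_i+\sigma_k$. Conjugating $\sigma_lt_i=0$ by $f_j$, for $l\ne i$, gives $\sigma_l\sigma_k=0$. So all products of two $\sigma$'s vanish, and $2\sigma_k=-\sigma_k^2=0$.

Finally, conjugating $t_it_j$ by $f_k$ gives $(t_i+\sigma_j)(t_j+\sigma_i)=t_it_j$, that is, $t_i\sigma_i=\sigma_jt_j$. Thus
\[
t_1\sigma_1=\sigma_2t_2=t_3\sigma_3=\sigma_1t_1,
\]
which contradicts $[e_1,u_1]=z$.
\end{proof}

For class $4$ we first determine the relevant structure of the group.

\begin{Lem}\label{four}
Let $G$ have exponent $4$, class at least $4$, and $s(G)\le3$. There are elements $a,b$, a central involution $w$, and an elementary abelian subgroup $Y\le Z(\Phi)$ such that
\begin{enumerate}[(i)]
\item $[\Phi,G]\le Y$, \ $[Y,G]=\langle w\rangle$, \ $[Y,b]=1$ and $b^2\in Y$;
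\item $[a,b]^2=w$, and each $g\in G$ satisfies $[g,a]\in Y$ or $[g,a]^2=w$.
\end{enumerate}
\end{Lem}
\begin{proof}
The group $G/\Omega$ has class at least $3$ and $s(G/\Omega)\le2$, so Lemma \ref{small} applies to it. Let $Y/\Omega=\Omega(G/\Omega)$. Then $|Y:\Omega|=2$ and $[\Phi,G]\le Y$, and we obtain $\kappa$ and $\ell\colon G/\Phi\to\Phi/Y$. Since $[Y,G]\le\Omega$, squares centralize $Y$, so $Y\le Z(\Phi)$.

Choose a square $\phi\notin Y$ and an element $g$ with $y=[\phi,g]\notin\Omega$. Both $\phi$ and $\phi^g=\phi y$ are involutions, so $y^2=1$ and $Y$ is elementary abelian. The homomorphism $\chi(g)=[y,g]$ from $G$ to $\Omega$ is nontrivial, because $G$ has class at least $4$.

There is an element $w$ such that $[\phi,\phi']=w^{\langle\phi Y,\phi'Y\rangle}$ for all $\phi,\phi'\in\Phi$. If $\ell(g)\ne0$, choose $\phi$ with $\langle\phi Y,\ell(g)\rangle=1$. Then $[\phi,g^2]=[\phi,g,g]$ reads $w^{\kappa(g)}=\chi(g)$. Such $g$ generate $G$, so $\chi=w^\kappa$ and $w$ is a central involution.

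As $\Phi$ is nonabelian, some coset $\sigma\in\Phi/Y$ consists of elements of order $4$. It contains no square, so $\kappa$ vanishes on $\ell^{-1}(\sigma)$. Hence $\ker\kappa=\ell^{-1}(\{0,\sigma\})$. Choose $a,b$ with $\kappa(a)=1$ and $\ell(b)=\sigma$. Then (i) holds.

By polarization, $[g,a]Y=\kappa(g)\ell(a)+\ell(g)\in\{0,\sigma\}$, and $c=[a,b]$ lies in $\sigma$. Since $a^2c\in(ab)^2Y$, we have $1=(a^2c)^2=c^2[c,a^2]=c^2w$. Every element of $\sigma$ has the same square as $c$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruct}(2)]
Suppose that $G=1+J$ in characteristic $2$, and take $a,b,w,Y$ from Lemma \ref{four}. Put $c=[a,b]$ and $z=[b,a^2]\in Y$, and
\[
x=a+1,\quad y=b+1,\quad\gamma=c+1,\quad\zeta=z+1,\quad\omega=w+1,\quad g=1+xy\in G.
\]
We compute modulo the ideal $\omega J$. There $\omega\ne0$ by \eqref{nak}, and $\gamma^2=\omega$.

Let $\fm$ be the algebra generated by $x,y$, and let $B=\F_2+\fm$. Put $t=\{x,y\}=ba\gamma$ and $\fc=BtB=B\gamma B$. As $B/\fc$ is commutative,
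\begin{equation}\label{lead}
\{r,y\}\in t+\fm\fc+\fc\fm\qquad\text{for all }r\in x+\fm^2.
\end{equation}
By Lemma \ref{four}(i), $\zeta$ commutes with $y$, and $\{\zeta,B\}\subseteq\{0,\omega\}$. Hence $p\zeta q=pq\zeta$ for $p\in\fm$ and $q\in B$.

The element $[g,a^2]=1+g^{-1}xb\,\zeta$ lies in $Y$, so it commutes with $y$. By \eqref{lead}, the ideal $I=\fc\zeta=Bt\zeta B$ of $B$ satisfies $I=\fm I+I\fm$. So $I=0$, and $\zeta\gamma=\gamma\zeta=0$.

From $c^ac=[a^2,b]=z$ and $cc^b=[a,b^2]\in\langle w\rangle$, we get $c^a=czw$ and $c^b\in c\langle w\rangle$. Thus $\gamma$ is central in $B$ modulo the ideal $B\zeta+\F_2\omega$. It follows that $\gamma p\gamma=p\gamma^2=p\omega$ for all $p\in B$, and so
\[
\fc\fm\fc=0,\qquad\fm\fc^2=0,\qquad t^2=\omega.
\]

Now $h=[g,a]$ equals $1+rt$, where $r=g^{-1}a^{-1}x\in x+\fm^2$. We obtain $h^2=1\ne w$. Also $\{t,y\}=\{a,b^2\}\in\{0,\omega\}$, so \eqref{lead} gives
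\[
\{h,y\}=r\{t,y\}+\{r,y\}t=t^2\ne0.
\]
Therefore $h$ does not commute with $b$, and $h\notin Y$. This contradicts Lemma \ref{four}(ii).
\end{proof}

\section{Groups of large order}\label{count}

In this section $G$ has order $2^n$, the space $V=G/\Phi$ has dimension $d$, and
\[
m=n-d,\qquad N=\binom{d+1}{2},\qquad L(n)=\frac{2}{27}n^2(n-6).
\]
Thus $2^{L(n)}$ is Higman's lower bound \cite{Higman} for the number of groups of order $2^n$. For fixed $j$ we have $L(n-j)=L(n)-\frac29jn^2+O(n)$. If $d=2n/3+t$, then
\begin{equation}\label{higman}
Nm-d^2-m^2=L(n)-\tfrac12t^2(n+t)+O(n|t|)\le L(n)+O(n),
\end{equation}
with equality when $t$ is bounded.

Suppose that $\pi\colon G\to V$ is any epimorphism onto an elementary abelian group, and that $W\le\ker\pi$ is central and elementary abelian. For a bilinear map $\beta\colon V\times V\to W$, the \emph{twist} $G_\beta$ is the set $G$ with the product $g\circ h=gh\,\beta(\pi g,\pi h)$. Twisting does not change $G/W$, $\ker\pi$, or the conjugation action on $\ker\pi$. It changes squares and commutators only by elements of $W$. So it does not change fourth powers, or commutators of weight at least $3$.

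\subsection*{The lower bound}

\begin{Prop}\label{lower}
Fix a nonabelian $2$-group $K$, and let $s=s(K)$. For large $n$ there are at least $2^{L(n-s)-O(n)}$ groups of order $2^n$ that have the same exponent and class as $K$, and in which the centralizer of some subgroup is the direct product of $K$ and an elementary abelian group.
\end{Prop}
\begin{proof}
Put $d=\lfloor2n/3\rfloor$ and $w=n-s-d$. Let $G=K\times E\times E'\times W'$, with the last three factors elementary abelian. Choose their ranks so that $\dim E=3$, the space $V=K/\Phi(K)\oplus E\oplus E'$ has dimension $d$, and $W=\Omega(K)\times W'$ has dimension $w$. Then $|G|=2^n$.

Choose $x_1,\dots,x_d$ from $K$, $E$ and $E'$, in this order, mapping to a basis $v_1,\dots,v_d$ of $V$. Consider the $2^{Nw-O(n)}$ bilinear maps $\beta$ such that $\beta(v_i,v_l)=0$ unless $i\le l$ and $v_l\in E'$. Each $G_\beta$ contains $G_1=K\times E\times W'$, and so has the exponent and class of $K$. The linear map $E'\to\mathrm{Hom}(E,W)$ induced by $\beta$ is injective for a proportion at least $1-2^{d-3w}\ge1/2$ of these $\beta$. When it is injective, the centralizer of $E$ in $G_\beta$ is $G_1$, and $|Z(G_\beta)|\le2^{w+O(1)}$.

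For $v_l\in E'$ and $i<l$, we have $x_l^2=\beta(v_l,v_l)$ and $[x_i,x_l]=\beta(v_i,v_l)$ in $G_\beta$. So $\beta$ is determined by the abstract group $G_\beta$, the embedding of $W$ in its center, and the cosets $x_iW$. Each isomorphism class therefore occurs at most $2^{w^2+d^2+O(n)}$ times. Apply \eqref{higman} with $n-s$ in place of $n$.
\end{proof}

\subsection*{The upper bound}

We need a matching upper bound for each value of $s(G)$. The first two lemmas adapt the argument of Sims \cite{Sims}; see also \cite{BNV}. We include proofs because we need to know where his estimate is extremal. Related refinements are due to Blackburn \cite{Blackburn} for class $3$, and to \cite{LQ,SX}, who show that the groups with $s(G)=0$ dominate.

\begin{Lem}\label{rel}
Let $F$ be free on $x_1,\dots,x_k$, and let $R\trianglelefteq F$ have index $2^l$. Put $R^*=R^2[R,F]$ and $r(R)=\dim R/R^*$.
\begin{enumerate}[(1)]
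\item At most $2^{r(R)}$ subgroups of index $2$ in $R$ are normal in $F$. Moreover $r(R)\le k(l+1)$, and $F$ has at most $2^{kl^2}$ normal subgroups of index $2^l$.
\item Suppose that $F/R$ has a quotient $F/R_0$ of order $2^{2k}$ whose Frattini subgroup is central and elementary abelian with basis $x_1^2,\dots,x_k^2$. Then $r(R)\le k(l-k)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $R_1\trianglelefteq F$ have index $2$ in $R=R_1\langle z\rangle$. Then $R^*\le R_1$, and $R^*/R_1^*$ is generated by $z^2$ and the $[z,x_i]$. Hence $r(R_1)\le r(R)+k$. As $r(F)=k$, this gives (1).

For (2), it is now enough to prove that $r(R_0)\le k^2$. The group $F/R_0$ is defined by the relations $x_i^4=1$, one relation expressing each $[x_i,x_j]$ with $i<j$ in terms of the squares, and $[x_i^2,x_j]=1$ for $i\ne j$. Omit the last kind when $i<j$, and impose the remaining $k^2$ relations on $F/R_0^*$. In the resulting group each $[x_i^2,x_j]$ is central of order at most $2$. So $D=\langle x_1^2,\dots,x_k^2\rangle$ is elementary abelian, and it contains every $[x_i,x_j]$. By induction on $j$, the element $x_j$ centralizes $D$, since $[x_i^2,x_j]=[x_i,x_j]^{x_i}[x_i,x_j]=1$ for $i<j$. Thus the omitted relations are redundant modulo $R_0^*$.
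\end{proof}

Let $k(G)$ be the least number of generators of a subgroup $H$ with $H^2=\Phi(G)$.

\begin{Lem}\label{sims}
For each $\ep>0$ there is $\delta>0$ such that, for large $n$, at most $2^{(2/27-\delta)n^3}$ groups of order $2^n$ satisfy $k(G)\ge\ep n$ or $|d-2n/3|\ge\ep n$.
\end{Lem}
\begin{proof}
Put $k=k(G)$, $P=[\Phi,G]\Phi^2$ and $|\Phi:P|=2^h$. We claim that $H^2P=\Phi$ implies $H^2=\Phi$. If $P\ne1$, take a central subgroup $Z\le P$ of order $2$. By induction, $H^2Z=\Phi$. Then $HZ$ is normal, so $H^2=(HZ)^2$ is normal and has index at most $2$ in $\Phi$. It therefore contains $P$, which proves the claim.

Let $Q\colon V\to\Phi/P$ be the squaring map. By the claim, $k$ is the least dimension of a subspace $U$ such that $Q(U)$ spans $\Phi/P$. Given any subspace $U'$, we can repeatedly adjoin a vector whose square lies outside the current span. Hence
\begin{equation}\label{span}
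\dim\langle Q(U')\rangle\le h-k+\dim U'.
\end{equation}
Applied inside a minimal $U$, starting from $0$, the same process gives a basis of $U$ with linearly independent squares. In particular $k\le h$. Extend this basis to a basis of $V$, lift it to $x_1,\dots,x_d$, and put $H=\langle x_1,\dots,x_k\rangle$. Then $H\ge\Phi$ and $|H|=2^{k+m}$.

Fix $d,h,k$. We bound the binary logarithm of the number of choices in three steps, keeping track of the generators.

First, $G/P$ is determined by $Q$. Split the basis into $O(n^{1/3})$ blocks of size at most $n^{2/3}$. For each pair of blocks, with span $U'$, choose $\langle Q(U')\rangle$ in at most $2^{n^2}$ ways. Then choose the $N$ coefficients of $Q$ inside these subspaces. By \eqref{span}, this contributes $\frac12d^2(h-k)+O(n^{8/3})$.

Second, $H$ is obtained from $H/P$ by $m-h$ central extensions. By Lemma \ref{rel}(2), these contribute at most $\sum_{j=h}^{m-1}kj\le\frac12k(m^2-h^2)$.

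Third, $G$ is determined by $H$ and the elements $x_l^2$ and $[x_i,x_l]$ for $l>k$ and $i<l$. These are already known modulo $P$, so they contribute $\frac12(d^2-k^2)(m-h)+O(n^2)$.

Apart from $O(n^{8/3})$, the total is
\[
\tfrac12\bigl(d^2(m-k)+k(m-h)(m+h-k)\bigr)\le\tfrac12(m-k)(d^2+km)=\tfrac12n^3f(d/n,k/n),
\]
where $f(x,y)=(1-x)(x^2-y^2)+y(1-2x)$ and $0\le y\le\min(x,1-x)$.

If $x\ge1/2$, then $f\le4/27$, with equality only at $(2/3,0)$. If $x\le1/4$, then $f$ increases with $y$, so $f\le x(1-2x)\le1/8$. If $1/4\le x\le1/2$, then
\[
f\le(1-x)x^2+\frac{(1-2x)^2}{4(1-x)}.
\]
The right side is convex on this interval, and its end values $25/192$ and $1/8$ are less than $4/27$. So $f$ attains its maximum $4/27$ only at $(2/3,0)$, and the lemma follows by compactness.
\end{proof}

The next lemma measures how many extensions are lost when $\Phi$ is larger than $\Omega$. The socle of a $V$-module of $2$-power order is its group of fixed elements of order at most $2$.

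\begin{Lem}\label{cohom}
Let $V=\F_2^d$, and let $M$ be a $\Z V$-module of $2$-power order with socle $W$ and $|M:W|\le2^s$. The cokernel of $H^2(V,W)\to H^2(V,M)$ has order at most $2^{s\theta}$, where
\[
\theta=\min\Bigl\{N-\tfrac13\tbinom{d-1}{2},\ (s+1)d\Bigr\}.
\]
\end{Lem}
\begin{proof}
Let $0=M_0<M_1=W<M_2<\cdots$ be the socle series. Fix $\nu\ge2$, and put $B=M_\nu/M_{\nu-1}$, $B'=M_{\nu-1}/M_{\nu-2}$ and $b=\dim B$. The cokernel of $H^2(V,M_{\nu-1})\to H^2(V,M_\nu)$ embeds in the kernel of the connecting map $\partial\colon H^2(V,B)\to H^3(V,B')$. So it suffices to prove that $\dim\ker\partial\le b\theta$.

Write $H^*(V,\F_2)=\F_2[\xi_1,\dots,\xi_d]$, where the $\xi_i$ are dual to a basis $e_i$ of $V$. For $a\in B$ with lift $\tilde a\in M_\nu/M_{\nu-2}$, put $\lambda_0(a)=2\tilde a$ and $\lambda_i(a)=(e_i-1)\tilde a$. These linear maps $B\to B'$ have no common kernel, by the definition of the socle. For linear forms $\xi,\eta$, regarded as taking values in $\{0,1\}$, the coboundary of $(u,v)\mapsto\xi(u)\eta(v)\tilde a$ gives
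\[
\partial(\xi\eta\otimes a)=\sum_{i=1}^d\xi_i\xi\eta\otimes\lambda_i(a)+(\xi^2\eta+\xi\eta^2)\otimes\lambda_0(a).
\]
Let $B_0=B$, $B_i=B_{i-1}\cap\ker\lambda_i$ and $b_i=\dim B_{i-1}/B_i$ for $1\le i\le d$. Let $\partial'$ be $\partial$ followed by the projection onto the squarefree monomials.

For distinct $i,j,l$ and $a\in B_{i-1}\setminus B_i$, the lexicographically leading term of $\partial'(\xi_j\xi_l\otimes a)$ is $\xi_i\xi_j\xi_l\otimes\lambda_i(a)$. Therefore
\[
\operatorname{rank}\partial'\ \ge\sum_{i<j<l}\max(b_i,b_j,b_l)\ \ge\ \mu\sum_ib_i,\qquad
\mu=\max\Bigl\{\tfrac13\tbinom{d-1}{2},\tbinom{\max(d-b,0)}{2}\Bigr\}.
\]
For the first term in $\mu$, bound each maximum below by the average. For the second, use only the triples containing exactly one of the at most $b$ indices with $b_i\ne0$.

On $H^2(V,\F_2)\otimes B_d$ the map $\partial'$ vanishes, while $\partial$ has rank $\binom d2\dim B_d$ because $\lambda_0$ is injective on $B_d$. Hence $\operatorname{rank}\partial\ge\mu b$. Finally, $\dim H^2(V,B)=Nb$ and $N-\mu\le\theta$.
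\end{proof}

\begin{Lem}\label{burnside}
Let $V$ and $W$ be $\F_2$-spaces with dimensions $d,w\ge n/4$ and $d+w\le n$. Let $T$ be the space of quadratic maps $V\to W$, and $\Gamma=\mathrm{GL}(V)\times\mathrm{GL}(W)$. For large $n$, the fixed spaces satisfy $\sum_{\gamma\in\Gamma}|T^\gamma|\le2|T|$.
\end{Lem}
\begin{proof}
Let $\gamma=(g,h)$, and suppose that $g-1$ has rank $a\ge1$. Take a subspace $E$ maximal with $E\cap gE=0$, and put $Y=E+gE$. Then $E\ne0$, and $V=Y\cup g^{-1}Y\cup(g-1)^{-1}Y$ by maximality. One of these three subspaces has codimension at most $1$, so $a\le2\dim E+1$. We may therefore shrink $E$ to dimension $e=\lceil a/3\rceil$.

The polarization $B$ of a map in $T^\gamma$ satisfies $B(gx,y)=hB(x,g^{-1}y)$. Let $x$ run through a basis of $E$, and $y$ through a basis of a complement of $E+gE$. These equations express $e(d-2e)w$ coordinates in terms of the others. Applying the same construction to the action of $h$ on $W^*$ determines $N\lceil\operatorname{rank}(h-1)/3\rceil$ coordinates.

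So if the larger of the two ranks is $a\ge1$, then $T^\gamma$ has codimension at least $can^2$, for an absolute constant $c>0$. There are at most $2^{2an}$ such $\gamma$. Now sum over $a$.
\end{proof}

\begin{Prop}\label{upper}
For fixed $j\ge0$, at most $2^{L(n-j)+O(n)}$ groups of order $2^n$ satisfy $s(G)\ge j$.
\end{Prop}
\begin{proof}
Let $\ep\le1/20$ be a constant, to be chosen below. By Lemma \ref{sims}, we may assume that $k(G)<\ep n$ and $|d-2n/3|<\ep n$. Fix $d$ and $s=s(G)$, and put
\[
w=m-s,\qquad k=\min(s,\lfloor\ep n\rfloor),\qquad V=\F_2^d,\qquad W=\F_2^w.
\]
Consider groups $G$ of order $2^n$ equipped with an epimorphism onto $V$, with kernel $D$, and an identification of $W$ with $\{z\in D\cap Z(G):z^2=1\}$. Require also that $D=\langle x_1,\dots,x_k\rangle^2W$ for some elements $x_i$. Let $X$ be the set of isomorphism classes of such structures.

Each group that we are counting gives an orbit of $\Gamma=\mathrm{GL}(V)\times\mathrm{GL}(W)$ on $X$, with $D=\Phi$ and $W=\Omega$; note that $\Phi/\Omega$ is generated by $s$ squares. Twisting gives a compatible action of $T=H^2(V,W)$ on $X$. Here $T$ is identified with the space of quadratic maps by sending $\beta$ to $v\mapsto\beta(v,v)$.

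We bound the number of $T$-orbits. Let $H=\langle x_1,\dots,x_k\rangle W$. Then $|H:W|\le2^{2s}$. By Lemma \ref{rel}(1), there are $2^{O(ks^2)}$ choices for $H/W=F/R$, and then $2^{O(ksn)}$ choices for the homomorphism $R/R^*\to W$ that defines $H$. This determines $D=H^2W$. The action of an element $g\in G$ on $D$ is determined by its action on $H/W$, and hence by the $k$ cosets $[x_i,g]W\in D/W$. Taking lifts of a basis of $V$, we get at most $2^{ksd}$ choices for the outer action of $V$ on $D$.

The group $H^2(V,Z(D))$ acts transitively on the classes of extensions of $V$ by $D$ with a given outer action \cite[Theorem IV.6.6]{Brown}, and the image of $T$ acts by twisting. The socle of $Z(D)$ is $W$. By Lemma \ref{cohom}, the number of $T$-orbits on $X$ is thus at most
\begin{equation}\label{orbits}
2^{Cksn+s\theta},
\end{equation}
where $C$ is an absolute constant. Choose $\ep$ so that $C\ep\le1/100$. Since $|T|=2^{Nw}$ and $d\ge3n/5$, for large $n$ we get
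\[
\log_2|X|\le Nm-s\Bigl(\tfrac13\tbinom{d-1}{2}-\tfrac{n^2}{100}\Bigr)\le\frac{2n^3}{27}+\frac{n^2}{8}-\frac{sn^2}{30}.
\]
This disposes of all $s$ larger than a constant depending on $j$.

For bounded $s$, the number \eqref{orbits} is $2^{O(n)}$. If $\gamma\in\Gamma$ fixes a point of a $T$-orbit, that orbit is isomorphic to a quotient $T/T_0$ as a $\langle\gamma\rangle$-set. Comparing the cokernels of $\gamma-1$ on $T$ and $T/T_0$ shows that $\gamma$ fixes at most $|T^\gamma|$ of its points. By Burnside's lemma and Lemma \ref{burnside}, the number of $\Gamma$-orbits on $X$ is at most
\[
2^{O(n)}|T|/|\Gamma|=2^{Nw-d^2-w^2+O(n)}\le2^{L(n-s)+O(n)},
\]
where we used \eqref{higman}. Sum over $d$ and $s\ge j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
(1) By Lemma \ref{small}, a group of exponent $4$ and class $3$ has $s(G)\ge2$. Equality holds for the group of $4\times4$ unitriangular matrices over $\F_2$. By Propositions \ref{lower} and \ref{upper}, there are $2^{L(n-2)+O(n)}$ groups of order $2^n$, exponent $4$ and class $3$.

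Those not realizable in characteristic $2$ have $s(G)\ge3$ by Theorem \ref{main}, so there are at most $2^{L(n-3)+O(n)}$ of them. Conversely, apply Proposition \ref{lower} to the group $K$ of Theorem \ref{obstruct}(1). By Lemma \ref{cent}, this gives $2^{L(n-3)-O(n)}$ groups that are not unit groups of finite rings.

(2) The group $(\Z[i]/4\Z[i])\rtimes\langle i\rangle$, where $i$ acts by multiplication, has order $64$, two generators, exponent $4$ and class $4$. Its value of $s$ is therefore $3$. By Proposition \ref{lower}, at least $2^{L(n-3)-O(n)}$ groups of order $2^n$ have exponent $4$ and class $4$. By Theorem \ref{obstruct}(2) and Proposition \ref{upper}, at most $2^{L(n-4)+O(n)}$ groups of exponent $4$ and class at least $4$ are realizable in characteristic $2$.

(3) By Higman's bound and Proposition \ref{upper}, there are $2^{L(n)+O(n)}$ groups of order $2^n$, and at most $2^{L(n-1)+O(n)}$ of them have $s(G)\ge1$. For the lower bound, apply Proposition \ref{lower} and Lemma \ref{cent} to the dihedral group $D_{16}$ of order $16$, which has $s=1$. It remains to see that $D_{16}\times C_2^r$ is not realizable in characteristic $2$. If it were, and $x$ were a rotation of order $8$, then $1+x+x^{-1}$ would be a central unit. Its square $1+x^2+x^{-2}$ would equal $1$, forcing $x^4=1$.
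\end{proof}

\section{Realizability in class 3 is NP-complete}\label{hard}

We reduce from the following NP-complete problem \cite{Lovasz}: given a family of three-element sets of variables, color the variables with two colors so that no triple is monochromatic. We may assume that the family is nonempty and that every variable occurs in it.

\subsection*{The group}

We first build a graph. For each triple, take a \emph{cell} with five vertices $v,x_1,y_1,x_2,y_2$. It has the two edges $x_1y_1$, $x_2y_2$ and three further edges, called \emph{ports}, with reference directions
\[
y_1\to v,\qquad v\to y_2,\qquad v\to x_2.
\]
Assign the three ports to the three variables of the triple. For each variable, join its ports into one directed cycle, using paths of length $10$ with new interior vertices. Also attach a new cycle of length $10$ at each vertex $x_1$. We call all these cycles \emph{wires}. Wires have no chords, every vertex lies on a wire, and every edge other than the $x_iy_i$ lies on exactly one.

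The group $G$ has three kinds of generators, all of order $2$:
\begin{itemize}
\item the vertices;
\item a \emph{label} $t_{pq}=t_{qp}$ for each edge, where the edges $x_1y_1$ and $x_2y_2$ of a cell share one label $t$;
\item an element $z_{abc}=z_{cba}$ for each path $abc$ along a wire, and an element $z$ for each cell.
\end{itemize}
The nontrivial commutators of generators are $[p,q]=t_{pq}$ for adjacent vertices, and
\[
[t_{ab},c]=[t_{bc},a]=z_{abc},\qquad[t,v]=[t_{y_1v},x_1]=[t_{y_2v},x_2]=z.
\]

To see that this presentation is consistent, we represent it by matrices over $\F_2$, with $E_{ij}$ denoting matrix units. For a path $abc$, send $a,b,c$ to $1+E_{12}$, $1+E_{23}$, $1+E_{34}$. For a cell, send $x_i,y_i,v$ to $1+E_{0i}$, $1+E_{i3}$, $1+E_{34}$. In each case send all other vertices to $1$. The relations hold in the direct sum of these representations, and the matrix entries recover in turn the exponents of the three kinds of generators in a normal word.

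So $G$ has exponent $4$ and class $3$. Its Frattini subgroup is elementary abelian, generated by the last two kinds of generators. Say that a vertex \emph{moves} a label if the two do not commute. The label $t$ of a cell is moved only by $v$. If $abcd$ is a path along a wire, then $t_{bc}$ is moved exactly by $a$ and $d$, together with $x_i$ when $bc$ is a port $y_iv$. Say that an element \emph{involves} the generators in its normal word. The relations give:
\begin{enumerate}[(a)]
\item an element commuting with a label involves no vertex that moves the label;
\item an element commuting with a vertex involves no neighbor of that vertex;
\item an element of $\Phi$ commuting with a vertex involves no label moved by that vertex.
\end{enumerate}
In particular, $C_G(\Phi)=\Phi$, and $Z(G)$ is generated by the third kind of generators.

\begin{Lem}\label{rigid}
If $G$ is realizable in characteristic $2$, then it has a graded multiplication with $A=\Phi$ and $Z=Z(G)$.
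\end{Lem}
\begin{proof}
Let $G=1+J$. For vertices $p,q$, the unit $g=1+(p+1)(q+1)$ commutes with $C_G(p,q)$. We claim that $g\in\langle p,q\rangle\Phi$.

Let $w_0\notin\{p,q\}$ be a vertex, on a wire $\dots,w_{-1},w_0,w_1,\dots$. If $t_{w_1w_2}$ or $t_{w_{-1}w_{-2}}$ commutes with both $p$ and $q$, then $g$ does not involve $w_0$, by (a). Suppose not. At most one of these two edges is a port, so by symmetry we may assume that $p=w_{-3}$, and that either $q=w_3$, or $w_1w_2$ is a port and $q$ lies in its cell. In both cases $w_{-1}$ commutes with $p$ and $q$, and (b) applies. This proves the claim.

Let $z'$ be a generator of the third kind and $q$ a vertex. The relations express $z'$ as $[\tau,p]$, with $\tau$ a label and $p$ a vertex, in at least two ways, and no vertex moves all the labels that occur. So we may choose $\tau$ and $p$ such that $q$ commutes with $\tau$. By the claim, $[g,\tau]\in\{1,z'\}$. On the other hand,
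\[
g^\tau+g=p(z'+1)(q+1).
\]
By \eqref{nak}, $[g,\tau]=1$, and so $(z'+1)(q+1)=0$. The elements $q+1$ generate $J$. Hence the center of $J$ annihilates $J$, and Lemma \ref{converse} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{np}]
The presentation of $G$ can be written down in polynomial time. We show that $G$ is realizable in characteristic $2$ exactly when a proper coloring exists.

\emph{From a ring to a coloring.} Take the graded multiplication of Lemma \ref{rigid}, and use the generators of $G$ as a basis of the algebra $V\oplus S\oplus Z$. For vertices we have $pp=0$, while $\{p,q\}$ is $t_{pq}$ if they are adjacent and $0$ otherwise. Orient a wire edge as $p\to q$ if $t_{pq}$ occurs in the product $pq$. For a path $abc$ along a wire, the coefficient of $z_{abc}$ in the identity
\[
\{ab,c\}+\{bc,a\}+\{ca,b\}=0
\]
shows that $a\to b$ if and only if $b\to c$. So each wire becomes a directed cycle. Color each variable according to whether this direction is the reference direction.

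Suppose that a triple is monochromatic. Passing to the opposite algebra if necessary, we may assume that $y_1\to v$, $v\to y_2$ and $v\to x_2$ in its cell. Since $x_1$ and $v$ commute,
\[
tv=\{x_1,y_1\}v=\{x_1,y_1v\}.
\]
The coefficient of $z$ on the right is $1$, so $tv\ne0$.

Let $p\in\{x_2,y_2\}$. Every label other than $t$ and $t_{pv}$ is moved by a vertex adjacent to neither $p$ nor $v$. This is clear for the shared labels of other cells. For a path $abcd$ along a wire, if both $a$ and $d$ have a neighbor in $\{p,v\}$, then $bc$ is a port of this cell, and necessarily $\{b,c\}=\{p,v\}$. By (c), and because $v\to p$, we get $pv\in\{0,t\}$. But $(pv)v=0$ and $tv\ne0$, so $pv=0$. Then $tv=x_2(y_2v)+y_2(x_2v)=0$, a contradiction.

\emph{From a coloring to a ring.} Orient the wire of each variable in the reference direction or its opposite, according to its color. Give the extra wires either direction. Orient each edge $x_iy_i$ so that $x_iy_iv$ is a directed path in one of the two directions. For vertices, put $pq=t_{pq}$ if $p\to q$, and $pq=0$ otherwise. For each directed path $a\to b\to c$ along a wire, put $t_{ab}\,c=a\,t_{bc}=z_{abc}$.

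Consider a cell with $y_1\to v$. If $y_2\to v$, put
\[
tv=x_1t_{y_1v}=x_2t_{y_2v}=z.
\]
If $v\to y_2$, then $x_2\to v$ because the coloring is proper, and we put
\[
tv=t_{x_2v}\,y_2=x_1t_{y_1v}=y_2t_{x_2v}=x_2t_{y_2v}=z.
\]
For a cell with $v\to y_1$, reverse all arrows and products in these rules. All other products are zero.

In the first case, $z$ occurs in $(pq)r$, and likewise in $p(qr)$, exactly for the words $pqr=x_1y_1v$ and $x_2y_2v$. In the second case the words are $x_1y_1v$, $y_2x_2v$ and $x_2vy_2$. For $z_{abc}$ the only word is $abc$. So the products are associative. The other two axioms of Definition \ref{def} follow by comparison with the relations of $G$. By Theorem \ref{main}, $G$ is realizable in characteristic $2$.

\emph{Membership in NP.} For a group of order $2^n$, a certificate consists of three items:
\begin{itemize}
\item the structure constants of $J$ in a basis $b_1,\dots,b_n$ such that $b_ib_j$ lies in the span of the $b_l$ with $l>\max(i,j)$;
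\item images in $1+J$ of the given generators;
\item for each $i$, a normal word whose image is $1+b_i$.
\end{itemize}
Associativity, the relations and these words can be checked in polynomial time. The elements $1+b_i$ generate $1+J$, which has order $2^n$, so the resulting homomorphism is an isomorphism.
\end{proof}

\section{An example and open questions}\label{open}

In Theorem \ref{density}(2), ``almost no group'' cannot be strengthened to ``no group''.

\begin{Ex}
\textit{For each $c\ge2$, some group of exponent $4$ and class $c$ is realizable in characteristic $2$.}
\end{Ex}
\begin{proof}
Let $B=\F_2[C_2^{c-1}]$, with augmentation ideal $I$, and let $J=\left(\begin{smallmatrix}I&B\\0&0\end{smallmatrix}\right)$. Then $1+J=B\rtimes(1+I)$, and both factors are elementary abelian. The class is $c$ because $I^{c-1}\ne0=I^c$.
\end{proof}

\begin{Ques}
Fix $c\ge5$. Is almost no group of exponent $4$ and class exactly $c$ realizable in characteristic $2$?
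\end{Ques}

Theorem \ref{density}(2) does not decide this, since class $4$ dominates the count. By Propositions \ref{lower} and \ref{upper}, the answer depends on the groups of exponent $4$ and class $c$ for which $s(G)$ is least.

\begin{Ques}
What is the least order of a group of exponent $4$ and class $3$ that is not realizable in characteristic $2$?
\end{Ques}

By the computations in \cite[Section 3]{SW} and Theorem \ref{obstruct}(1), it lies between $2^7$ and $2^{10}$.

\begin{thebibliography}{99}
\bibitem{AW} J.~C. Ault and J.~F. Watters, Circle groups of nilpotent rings, \emph{Amer. Math. Monthly} 80 (1973), 48--52.
\bibitem{Blackburn} S.~R. Blackburn, \emph{Group enumeration}, D.Phil. thesis, Oxford, 1992.
\bibitem{BNV} S.~R. Blackburn, P.~M. Neumann and G. Venkataraman, \emph{Enumeration of finite groups}, Cambridge University Press, 2007.
\bibitem{Bovdi} A. Bovdi, On circle groups of nilpotent rings of characteristic 2, \emph{Period. Math. Hungar.} 32 (1996), 31--34.
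\bibitem{Brown} K.~S. Brown, \emph{Cohomology of groups}, Springer, 1982.
\bibitem{CL} S.~K. Chebolu and K. Lockridge, Fuchs' problem for $p$-groups, arXiv:1901.10081.
\bibitem{DO} C. Davis and T. Occhipinti, Which finite simple groups are unit groups?, arXiv:1409.7518.
\bibitem{Ditor} S.~Z. Ditor, On the group of units of a ring, \emph{Amer. Math. Monthly} 78 (1971), 522--523.
\bibitem{Du} X. Du, The centers of a radical ring, \emph{Canad. Math. Bull.} 35 (1992), 174--179.
\bibitem{Fuchs} L. Fuchs, \emph{Abelian groups}, Pergamon, Oxford, 1960.
\bibitem{Higman} G. Higman, Enumerating $p$-groups. I: Inequalities, \emph{Proc. London Math. Soc.} (3) 10 (1960), 24--30.
\bibitem{Kruse} R.~L. Kruse, On the circle group of a nilpotent ring, \emph{Amer. Math. Monthly} 77 (1970), 168--170.
\bibitem{LQ} Y. Li and Y. Qiao, From almost tight $p$-group enumeration to $2$-group domination among finite groups, arXiv:2610.14509.
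\bibitem{Lovasz} L. Lov\'asz, Coverings and colorings of hypergraphs, \emph{Proc. Fourth Southeastern Conference on Combinatorics, Graph Theory, and Computing} (1973), 3--12.
\bibitem{Sims} C.~C. Sims, Enumerating $p$-groups, \emph{Proc. London Math. Soc.} (3) 15 (1965), 151--166.
\bibitem{SX} N. Su and B. Xia, Almost all finite groups are $2$-groups of class two, arXiv:2610.11092.
\bibitem{SW} E. Swartz and N.~J. Werner, Fuchs' problem for 2-groups, arXiv:1904.07901.
\end{thebibliography}

\end{document}
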